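\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{ass}[theo]{Assumption}
\newtheorem{rem}[theo]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}

\title{Optimal deviation bounds for nonlinear functionals of absolutely regular processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_1,\dots,X_n$ be random variables in a Polish space, not assumed stationary or Markovian, with coefficients of absolute regularity $\beta_{ij}$. We prove that every function $F$ of these variables with bounded differences $c_1,\dots,c_n$ obeys the bounds known for sums. Its variance is at most a universal constant times $\sum_{i\le j}c_ic_j\beta_{ij}$. If $\beta_{i,i+k}\le K(k+1)^{1-p}$ with $p>2$, then
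$$\P(|F-\E F|\ge\lambda)\le 2\exp\Big(-\frac{\lambda^2}{C_pK\sum_ic_i^2}\Big)+\frac{C_pK\sum_ic_i^p}{\lambda^p}.$$
These bounds are optimal, and they fail under strong mixing. They follow from a general inequality whose only input is the cost of a coupling that makes the past independent of the future. As an application, we extend the polynomial deviation bounds for Harris processes from time averages to all Lipschitz functionals of the trajectory.
\end{abstract}

{\it MSC 2020}: 60E15, 60F10, 60J25, 37A25.

\section{Introduction}

For a Harris recurrent process in continuous time with invariant probability $\mu$, L\"ocherbach and Loukianova (2013) showed that a polynomial drift condition of order $p\ge2$ gives
\begin{equation}\label{LL}
P_x\Big(\Big|\frac1t\int_0^tf(X_s)\,ds-\mu(f)\Big|\ge\varepsilon\Big)\le \frac{K(p,x)}{(t\varepsilon^2)^{p-1}},\qquad \|f\|_\infty\le1,\ 0<\varepsilon<1 .
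\end{equation}
Many quantities computed from a trajectory are not time averages. Examples are the error of a density estimator, the supremum of an empirical process and the value of an optimisation problem. They have in common that a change of the path during a short time changes them little. For independent variables this property alone implies concentration (McDiarmid (1989)). We determine here what it implies for dependent variables, in particular when the dependence decays at a polynomial rate.

Let $X_1,\dots,X_n$ be any random variables in a Polish space. For $i<j$ let $\beta_{ij}$ be the coefficient of absolute regularity between $(X_k)_{k\le i}$ and $(X_k)_{k\ge j}$, and put $\beta_{ii}=1$. Suppose that $F=F(X_1,\dots,X_n)$ changes by at most $c_i$ when its $i$-th argument is changed. We prove that, for a universal constant $C$,
\begin{equation}\label{introvar}
\Var F\le C\sum_{i\le j}c_ic_j\beta_{ij}.
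\end{equation}
If $\beta_{i,i+k}\le K(k+1)^{1-p}$ for some $p>2$, we prove that
\begin{equation}\label{introFN}
\P(|F-\E F|\ge\lambda)\le 2\exp\Big(-\frac{\lambda^2}{C_pK\sum_ic_i^2}\Big)+\frac{C_pK\sum_ic_i^p}{\lambda^p}.
\end{equation}
The second bound is a case of Theorem \ref{FN}, which also gives Rosenthal's inequality under the same mixing condition as for sums. No Markov property, stationarity or regeneration is assumed.

We now compare these bounds with earlier work. For sums, (\ref{introvar}) is the classical covariance inequality, and Rio (2000a) gives Fuk--Nagaev and Rosenthal inequalities under strong mixing. These results use linearity. So does the usual blocking argument (Yu (1994)), which treats the odd and the even blocks separately.

For general $F$, Marton (1996), Samson (2000), Rio (2000b) and Kontorovich and Ramanan (2008) obtain Gaussian bounds under conditions that are uniform in the past. Such conditions exclude the polynomially ergodic processes of (\ref{LL}). Chazottes, Collet, K\"ulske and Redig (2007) and Chazottes and Redig (2009) dispense with uniformity by bounding each increment of the Doob martingale by a coupling cost. The square of this cost then enters the variance, which leads to a loss in the polynomial exponents.

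Sharp results are available for particular classes of processes. Dedecker and Gou\"ezel (2015) treat geometrically ergodic chains. Chazottes and Gou\"ezel (2012), Gou\"ezel and Melbourne (2014) and Dedecker, Gou\"ezel and Merlev\`ede (2018) treat Young towers. The last paper is the closest to ours: it contains a bound of the form (\ref{introFN}) for such towers, as well as sharp bounds for sums along Markov chains. These results for nonlinear functionals rest on a renewal structure, which a general mixing process does not have. To our knowledge, neither (\ref{introvar}) nor (\ref{introFN}) was known under a mixing assumption of this kind alone.

Our method replaces regeneration by {\it cuts}. A cut at time $i$ is a coupling of $X$ with a vector whose past and future at $i$ have the correct laws and are independent. We cut the sequence in the middle, then cut each half, and so on. This gives a representation $F-\E F=\sum_I\Delta_I$ over dyadic intervals, with three properties.
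\begin{enumerate}
\item $|\Delta_I|\le T_I+\E T_I$, where $T_I\le |I|$ is the cost of the cut made in $I$.
\item Along disjoint intervals, the $\Delta_I$ are martingale differences and the $T_I$ are independent.
\item Only about $n/h$ cuts are made in intervals of length $h$.
\end{enumerate}
The third property saves a power, since the sum of $h^{-1}(T\wedge h)^2$ over dyadic $h$ is of order $T$. The different scales are not orthogonal, and adding them by the triangle inequality would lose logarithms. A fourth moment estimate avoids this loss.

The coupling that produces cuts under absolute regularity is due to Goldstein (1979) and Berbee (1979). The comparison with independent blocks goes back to Shields (1979). Dyadic inductions for partial sums were used by Peligrad and Utev (2005) and by Merlev\`ede, Peligrad and Rio (2009).

Section \ref{s:cuts} introduces cuts, and Section \ref{s:split} constructs the representation. The variance bound is proved in Section \ref{s:var}. Section \ref{s:dev} contains the deviation inequalities and their application to Harris processes. Section \ref{s:ex} gives examples, among them those showing that the bounds are optimal and that strong mixing is not sufficient. The classical results that we use are stated in the appendix.

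\section{Cuts and absolute regularity}\label{s:cuts}

Let $E$ be a Polish space and $X=(X_1,\dots,X_n)$ a random vector in $E^n$. Fix a measurable symmetric function $\rho:E\times E\to[0,1]$ vanishing on the diagonal, and weights $c_1,\dots,c_n\ge0$. The letter $C$ denotes a constant that may change from line to line. It is universal unless a dependence is indicated.

\begin{ass}\label{lip}
The function $F:E^n\to\mathbb R$ is measurable, and
$$|F(x)-F(y)|\le\sum_{i=1}^nc_i\,\rho(x_i,y_i)\qquad\text{for all }x,y\in E^n.$$
\end{ass}

For $\rho(x,y)=1_{\{x\ne y\}}$ this is the bounded differences condition. We also write $F$ for $F(X)$.

A {\it cut at $i$} is a random vector $X^{(i)}$, defined jointly with $X$, such that $(X^{(i)}_k)_{k\le i}$ and $(X^{(i)}_k)_{k>i}$ are independent and have the laws of $(X_k)_{k\le i}$ and $(X_k)_{k>i}$. Cuts always exist. We fix an arbitrary cut at each $i\in\{1,\dots,n\}$ and put
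\begin{equation}\label{L}
L_i=c_i+\sum_{k=1}^nc_k\,\rho(X_k,X^{(i)}_k).
\end{equation}
Our general bounds depend only on the individual laws of the $L_i$.

Write $\|Q-Q'\|=\sup_A|Q(A)-Q'(A)|$. For $i<j$, the coefficient $\beta_{ij}$ is the distance, in this norm, between the joint law of $(X_k)_{k\le i}$ and $(X_k)_{k\ge j}$ and the product of their laws.

\begin{prop}\label{beta}
The cuts can be chosen so that $L_i\le c_i+\dots+c_{N_i}$, where $N_i\in\{i,\dots,n\}$ satisfies $\P(N_i\ge j)=\beta_{ij}$ for $i\le j\le n$.
\end{prop}

\begin{proof}
Consider the sequence $(X_{i+1},\dots,X_n,(X_1,\dots,X_i))$, in which the whole past is placed last. Apply Theorem \ref{gold} to its law and to the law obtained by making the last entry independent of the others. The last entries have the same law, so they agree almost surely. We obtain a cut which coincides with $X$ up to time $i$, and which for each $j>i$ differs from $X$ somewhere in $\{j,\dots,n\}$ with probability $\beta_{ij}$. Let $N_i$ be the last index of disagreement, with $N_i=i$ if there is none.
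\end{proof}

\subsection{Reduction to equal weights}\label{s:red}

Our two main bounds, Theorems \ref{var} and \ref{FN}, are increasing functions of sums $\sum_ic_i\E g(L_i)$ with $g$ continuous and nondecreasing. They are invariant when $F$, the weights and the deviation $\lambda$ are multiplied by the same constant. We show that it suffices to prove them for $c_i\equiv1$.

Replace $c_i$ by $(\lfloor Mc_i\rfloor+1)/M$. Assumption \ref{lip} still holds, and the original bounds are recovered as $M\to\infty$. After rescaling we may therefore suppose that the $c_i$ are positive integers.

Form a longer vector $\hat X$ by repeating $X_i$ exactly $c_i$ times, and put
$$\hat F(y)=\frac1{c_1\cdots c_n}\sum_{a_1=1}^{c_1}\cdots\sum_{a_n=1}^{c_n}F(y_{1,a_1},\dots,y_{n,a_n}).$$
Then $\hat F(\hat X)=F(X)$, and $\hat F$ satisfies Assumption \ref{lip} with unit weights.

To cut $\hat X$ after the $a$-th copy of $X_i$, use the repeated version of $X^{(i)}$, with one change. In the last $c_i-a$ positions of the $i$-th group, put a variable drawn, with fresh randomness, from the conditional law of $X_i$ given that $(X_k)_{k>i}$ equals $(X^{(i)}_k)_{k>i}$. The two parts are independent and have the correct laws. The quantity (\ref{L}) for this cut is at most
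$$1+(c_i-a)+\sum_kc_k\rho(X_k,X_k^{(i)})\le L_i.$$
There are $c_i$ possible values of $a$, so the bounds for $\hat F$ imply those for $F$.

\section{Dyadic splitting and martingale decomposition}\label{s:split}

In this section $c_i\equiv1$, so that $L_i\ge1$. Let $N$ be the smallest power of two with $N\ge n$, and fix a {\it shift} $\sigma\in\{0,\dots,N-1\}$. Repeated halving of the integer interval $I_0=\{1-\sigma,\dots,2N-\sigma\}$ produces a binary tree of intervals, which we call {\it nodes}.

A node $I$ with $|I|\ge2$ has a left half $I^-$ and a right half $I^+$, and $m(I)$ denotes the last point of $I^-$. For a singleton, $m(I)$ is its element. We write $X_I$ for the possibly empty vector $(X_k)_{k\in I\cap\{1,\dots,n\}}$, and $P_I$ for its law.

Attach independent uniform variables $U_I$ to the nodes, and put
$$\cG_I=\sigma(U_K:K\subset I),\qquad \cP_I=\sigma(U_K:K\text{ lies entirely to the left of }I).$$
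These two $\sigma$-fields are independent, and so are the $\cG_I$ of disjoint nodes. Starting from the singletons, we construct a vector $\xi^I$ of law $P_I$ and a cost $T_I$, both $\cG_I$-measurable.
\begin{enumerate}
\item If $I$ is a singleton, draw $\xi^I$ from $P_I$ using $U_I$. Put $T_I=1$ if $I\subset\{1,\dots,n\}$, and $T_I=0$ otherwise.
\item If $|I|\ge2$, put $\tilde\xi^I=(\xi^{I^-},\xi^{I^+})$. If one of these two vectors is empty, put $\xi^I=\tilde\xi^I$ and $T_I=0$.
\item Otherwise $m=m(I)$ belongs to $\{1,\dots,n-1\}$, and $\tilde\xi^I$ has law $P_{I^-}\otimes P_{I^+}$, which is the law of $X^{(m)}_I$. Using $U_I$ and a regular conditional distribution, draw $\xi^I$ so that $(\xi^I,\tilde\xi^I)$ has the law of $(X_I,X_I^{(m)})$. Put $T_I=\sum_k\rho(\xi^I_k,\tilde\xi^I_k)$.
\end{enumerate}
Next we go down the tree and define random functions by $F_{I_0}=F$ and
$$F_{I^-}(y)=\int F_I(y,z)\,P_{I^+}(dz),\qquad F_{I^+}(z)=F_I(\xi^{I^-},z).$$
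By induction, $F_I$ depends on chance only through $\cP_I$, and it satisfies Assumption \ref{lip} with unit weights. Put
$$Y_I=F_I(\xi^I)-\int F_I\,dP_I .$$
Let $\Delta_I=Y_I$ for singletons and $\Delta_I=Y_I-Y_{I^-}-Y_{I^+}$ for the other nodes. Then $Y_{I_0}$ has the law of $F-\E F$, and $Y_I=\sum_{K\subset I}\Delta_K$.

\begin{prop}\label{dec}
a) For every node, $|Y_I|\le|I|$, $T_I\le |I|$ and $|\Delta_I|\le T_I+\E T_I$.\\
b) If $|I|\ge 2$, then $\Delta_I=D_I-\E(D_I\,|\,\cP_I)$ for a variable $D_I$ with $|D_I|\le T_I$.\\
c) We have $\E(Y_I\,|\,\cP_I)=\E(\Delta_I\,|\,\cP_I)=0$. Along any family of disjoint nodes, ordered from left to right, $(Y_I)$ and $(\Delta_I)$ are martingale difference sequences and the $T_I$ are independent.
\end{prop}

\begin{proof}
The definitions give
$$Y_{I^-}+Y_{I^+}=F_I(\tilde\xi^I)-\int F_I\,d(P_{I^-}\otimes P_{I^+}).$$
Since $(\xi^I,\tilde\xi^I)$ is independent of $\cP_I$, assertion b) holds with $D_I=F_I(\xi^I)-F_I(\tilde\xi^I)$. Assertion a) follows from $\rho\le1$, from b), and from the independence of $T_I$ and $\cP_I$. In c), the conditional means vanish for the same reason of independence. Finally, $Y_I$ and $\Delta_I$ are measurable for $\cP_I\vee\cG_I$, which is contained in $\cP_K$ whenever $K$ lies to the right of $I$.
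\end{proof}

The construction depends on the shift, but the law of $Y_{I_0}$ does not. We write $\Av$ for the average over the $N$ shifts.

\begin{prop}\label{av}
If $g$ is nondecreasing on $[0,\infty)$ and $g(0)=0$, then for every $\ell\ge0$,
$$\Av\sum_{|I|=2^\ell}\E g(T_I)\le2^{1-\ell}\sum_{m=1}^n\E g(L_m\wedge2^\ell).$$
\end{prop}

\begin{proof}
If $m(I)\notin\{1,\dots,n\}$, then $T_I=0$. Otherwise $T_I$ is stochastically smaller than $L_{m(I)}\wedge|I|$. For $\ell\ge1$, an integer $m$ can equal $m(I)$ for a node of length $2^\ell$ only if $m+\sigma\equiv2^{\ell-1}$ modulo $2^\ell$. As $2^\ell\le2N$, this happens for a proportion at most $2^{1-\ell}$ of the shifts. The case $\ell=0$ is immediate.
\end{proof}

\section{The variance of Lipschitz functionals}\label{s:var}

\begin{theo}\label{var}
There is a universal constant $C$ such that, under Assumption \ref{lip},
$$\Var F\le C\sum_{i=1}^nc_i\,\E L_i .$$
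In particular, $\Var F\le C\sum_{i\le j}c_ic_j\beta_{ij}$.
\end{theo}

\begin{rem}
Optimising over the cuts gives $\Var F\le C\sum_ic_i(c_i+W_i)$. Here $W_i$ is the Kantorovich distance, for the cost $\sum_kc_k\rho(x_k,y_k)$, between the law of $X$ and the product of the laws of its past and its future at $i$. Only a first moment of the cost is required.
\end{rem}

\begin{proof}
The second assertion follows from the first and Proposition \ref{beta}. For the first we take $c_i\equiv1$, as Section \ref{s:red} allows.

\smallskip
1. Let $|I|\ge2$. The variables $Y_{I^-}$ and $Y_{I^+}$ are orthogonal, and their sum is $Y_I-\Delta_I$. Hence
$$\E Y_I^2=\E Y_{I^-}^2+\E Y_{I^+}^2+2\E Y_I\Delta_I-\E\Delta_I^2.$$
By Proposition \ref{dec}, $\E Y_I\Delta_I=\E Y_ID_I\le\E T_I|Y_I|$. For a singleton, $\E Y_I^2\le\E T_I|Y_I|$. Summing over the tree and using Young's inequality, we get
\begin{equation}\label{young}
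\Var F\le2\sum_I\E T_I|Y_I|\le2\sum_Ia_I+2\sum_I\frac{\E Y_I^4}{|I|^2},
\end{equation}
where $a_I=|I|^{2/3}\,\E T_I^{4/3}$.

\smallskip
2. We show that the last sum is at most $C\sum_Ia_I$. Fix a node $I$ of length $2^j$. Write $Y_I=\sum_{\ell=0}^jM_\ell$, where $M_\ell$ is the sum of the $\Delta_K$ over the $2^{j-\ell}$ nodes $K\subset I$ of length $2^\ell$. These $\Delta_K$ are martingale differences, and $\E\Delta_K^4\le16\,\E T_K^4\le16|K|^2a_K$. Inequality (\ref{burk}) gives
$$\E M_\ell^4\le C\,2^{j-\ell}\,2^{2\ell}\sum_{K\subset I,\,|K|=2^\ell}a_K .$$
By H\"older's inequality, $Y_I^4\le C\sum_{\ell\le j}2^{(j-\ell)/2}M_\ell^4$. Therefore
$$\frac{\E Y_I^4}{|I|^2}\le C\sum_{K\subset I}\Big(\frac{|K|}{|I|}\Big)^{1/2}a_K.$$
For fixed $K$, the sum of $(|K|/|I|)^{1/2}$ over the nodes $I\supset K$ is bounded by a geometric series. So (\ref{young}) gives $\Var F\le C\sum_Ka_K$ for every shift.

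\smallskip
3. By Proposition \ref{av},
$$\Av\sum_Ka_K\le2\sum_{m=1}^n\E\sum_{\ell\ge0}2^{-\ell/3}(L_m\wedge2^\ell)^{4/3}.$$
In the inner sum, the terms with $2^\ell\le L_m$ add up to at most $2L_m$. The others add up to $L_m^{4/3}\sum_{2^\ell>L_m}2^{-\ell/3}\le CL_m$. This proves the theorem.
\end{proof}

\section{Deviation inequalities}\label{s:dev}

For $r>0$ and $\lambda>0$, put
$$\psi_r(x)=\begin{cases}x^r&\text{if }0\le x\le1,\\ 1+\log x&\text{if }x\ge1,\end{cases}\qquad v(\lambda)=\sum_{i=1}^nc_i\,\E(L_i\wedge\lambda).$$
We also write $v(\infty)=\sum_ic_i\E L_i$.

\begin{theo}\label{FN}
Under Assumption \ref{lip}, for all $r>0$ and $\lambda>0$,
$$\P(|F-\E F|\ge\lambda)\le2\exp\Big(-\frac{\lambda^2}{Cv(\lambda)}\Big)+\frac{C_r}\lambda\sum_{i=1}^nc_i\,\E\psi_r\Big(\frac{L_i}\lambda\Big).$$
The constant $C$ is universal and $C_r$ depends only on $r$.
\end{theo}

\begin{proof}
We take $c_i\equiv1$ and write $v=v(\lambda)$ and $\Psi=\sum_m\E\psi_r(L_m/\lambda)$. Since $|F-\E F|\le n$, we may suppose that $\lambda\le n$. Then $v\ge n(1\wedge\lambda)\ge\lambda$. Let $h$ be the power of two such that
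$$48v/\lambda\le h<96v/\lambda.$$
If $h>\lambda$, then $\lambda^2<96v$ and the bound exceeds $1$ when $C$ is large. So we suppose that $h\le\lambda$. We stop the splitting at length $h$, which gives
\begin{equation}\label{stop}
|Y_{I_0}|\le|M|+\sum_{|K|>h}(T_K+\E T_K),\qquad M=\sum_{|I|=h}Y_I .
\end{equation}

\smallskip
1. {\it The martingale $M$.} Let $|I|=h$. Given $\cP_I$, the function $F_I$ is fixed and $\xi^I$ has law $P_I$. The restrictions to $I$ of the cuts of $X$ are cuts of $X_I$, and for them the quantity (\ref{L}) is at most $L_m\wedge(1+h)\le2(L_m\wedge\lambda)$. Theorem \ref{var} therefore gives $\sum_{|I|=h}\E(Y_I^2\,|\,\cP_I)\le Cv$. Since $|Y_I|\le h$ and $h\lambda<96v$, inequality (\ref{free}) yields, for every shift,
\begin{equation}\label{gauss}
\P(|M|\ge\lambda/4)\le2\exp\big(-\lambda^2/(Cv)\big).
\end{equation}

\smallskip
2. {\it Choice of the shift.} Write $T_K=Z_K+R_K$ with $Z_K=T_K\wedge\lambda$. Put $s=r+2$ and
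$$\kappa_\ell=\sum_{|K|=2^\ell}\E(Z_K/\lambda)^s,\qquad w_\ell=\max(2^\ell/\lambda,\lambda/2^\ell)^{1/2}.$$
We apply Proposition \ref{av} three times. First,
$$\Av\sum_{|K|>h}\E Z_K\le2v/h\le\lambda/24.$$
Secondly, $\sum_\ell2^{-\ell}(L\wedge2^\ell-\lambda)_+$ vanishes if $L\le\lambda$, and is at most $3+\log_2(L/\lambda)$ otherwise. Hence
$$\Av\sum_K\E R_K\le C\Psi.$$
Thirdly, let $0<x\le1$ and let $y$ run through the numbers $2^\ell/\lambda$. Separating the ranges $y\le x$, $x<y\le1$ and $y>1$, we find
$$\sum_yy^{-1}\max(y,1/y)^{1/2}(x\wedge y)^s\le Cx^{s-3/2}\le Cx^r.$$
With $x=(L_m\wedge\lambda)/\lambda$, this gives $\Av\sum_\ell w_\ell\kappa_\ell\le C\Psi/\lambda$.

There is a shift for which each of the three sums is at most three times the bound on its average. We fix such a shift, so that
\begin{equation}\label{three}
\sum_{|K|>h}\E Z_K\le\frac\lambda8,\qquad\sum_K\E R_K\le C\Psi,\qquad\sum_\ell w_\ell\kappa_\ell\le\frac{C\Psi}\lambda .
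\end{equation}

\smallskip
3. {\it The truncated costs.} For $2^\ell>h$, put $z_K=Z_K/\lambda\in[0,1]$ and
$$S_\ell=\sum_{|K|=2^\ell}(z_K-\E z_K).$$
The terms of $S_\ell$ are independent, and $\sum\E z_K\le1$ by (\ref{three}). By H\"older's inequality,
$$\sum_{|K|=2^\ell}\E z_K^2\le\Big(\sum_{|K|=2^\ell}\E z_K\Big)^{\frac{s-2}{s-1}}\kappa_\ell^{\frac1{s-1}}\le\kappa_\ell^{\frac1{s-1}}.$$
Take $q=2(s-1)$. As $q\ge s$, we also have $\sum\E z_K^q\le\kappa_\ell$. Rosenthal's inequality (\ref{ros}) then gives $\E|S_\ell|^q\le C_r\kappa_\ell$. The series $\sum_\ell w_\ell^{-1/(q-1)}$ is bounded in terms of $r$ alone. By H\"older's inequality and (\ref{three}),
\begin{equation}\label{mid}
\E\Big|\sum_{2^\ell>h}S_\ell\Big|^q\le C_r\sum_{2^\ell>h} w_\ell\,\E|S_\ell|^q\le\frac{C_r\Psi}\lambda .
\end{equation}

\smallskip
4. {\it Conclusion.} By (\ref{stop}) and the first bound in (\ref{three}),
$$|Y_{I_0}|\le|M|+\lambda\sum_{2^\ell>h}S_\ell+\sum_K(R_K+\E R_K)+\frac\lambda4 .$$
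If $|Y_{I_0}|\ge\lambda$, one of the first three terms is at least $\lambda/4$. The probabilities of these events are bounded by (\ref{gauss}), by Markov's inequality with (\ref{mid}), and by Markov's inequality with the second bound in (\ref{three}).
\end{proof}

\begin{cor}\label{poly}
Grant Assumption \ref{lip} and let $p>1$.\\
a) We have $\E|F-\E F|^p\le C_p\big(v(\infty)^{p/2}+\sum_ic_i\E L_i^{p-1}\big)$.\\
b) If $\P(L_i>u)\le a_iu^{1-p}$ for all $i$ and all $u>0$, then
$$\P(|F-\E F|\ge\lambda)\le2\exp\Big(-\frac{\lambda^2}{Cv(\infty)}\Big)+\frac{C_p}{\lambda^p}\sum_ic_ia_i .$$
In both bounds the term containing $v(\infty)$ can be omitted if $p<2$.
\end{cor}

\begin{proof}
Apply Theorem \ref{FN} with $r=p$ if $p\ge2$, and with $r=1$ if $p<2$. In the latter case the exponential term is at most $Cv(\lambda)/\lambda^2\le C\lambda^{-1}\sum_ic_i\E\psi_1(L_i/\lambda)$, so it is absorbed by the other term. In both cases $r>p-1>0$. Thus
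$$\int_0^\infty\lambda^{p-2}\psi_r(L/\lambda)\,d\lambda=L^{p-1}\int_0^\infty x^{-p}\psi_r(x)\,dx=C_pL^{p-1},$$
and a) follows by integrating the tail against $p\lambda^{p-1}d\lambda$. For b), note that
$$\E\psi_r(L_i/\lambda)\le a_i\lambda^{1-p}\int_0^\infty\psi_r'(x)x^{1-p}\,dx=C_pa_i\lambda^{1-p}.\qedhere$$
\end{proof}

We specialise to absolutely regular sequences. Write $\|c\|_p=(\sum_ic_i^p)^{1/p}$.

\begin{cor}\label{mix}
Let $F$ have bounded differences $c_i$. Suppose that $\beta_{i,i+k}\le\beta(k)$, where $\beta$ is nonincreasing and $\beta(0)=1$. For $p>1$ put $B_p=\sum_{k<n}(k+1)^{p-2}\beta(k)$. Then
$$\E|F-\E F|^p\le C_p\big(B_2^{p/2}\|c\|_2^p+B_p\|c\|_p^p\big).$$
If $\beta(k)\le K(k+1)^{1-p}$ for all $k$, then
$$\P(|F-\E F|\ge\lambda)\le2\exp\Big(-\frac{\lambda^2}{CB_2\|c\|_2^2}\Big)+\frac{C_pK\|c\|_p^p}{\lambda^p}.$$
For $p<2$ the first term of each bound can be omitted.
\end{cor}

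For $p>2$ the hypothesis of the second part gives $B_2\le C_pK$, and we obtain (\ref{introFN}).

\begin{proof}
Put $c_j=0$ for $j>n$. Let $G\in\{0,\dots,n-1\}$ satisfy $\P(G\ge k)=\beta(k)$ for $k<n$. By Proposition \ref{beta}, we may suppose that $L_i$ is stochastically smaller than $c_i+\dots+c_{i+G}$. The inequalities of H\"older and Minkowski give
$$\sum_ic_i(c_i+\dots+c_{i+k})^{p-1}\le(k+1)^{p-1}\|c\|_p^p.$$
Hence $\sum_ic_i\E L_i^{p-1}\le C_pB_p\|c\|_p^p$, and in particular $v(\infty)\le B_2\|c\|_2^2$. The moment bound follows from Corollary \ref{poly}a).

Next put $c_i^*=\sup_{k\ge0}(c_i+\dots+c_{i+k})/(k+1)$. Since $\P(G+1>u)\le Ku^{1-p}$, Corollary \ref{poly}b) applies with $a_i=K(c_i^*)^{p-1}$. By the Hardy--Littlewood maximal inequality,
\begin{equation}\label{HL}
\sum_ic_i(c_i^*)^{p-1}\le\|c^*\|_p^p\le C_p\|c\|_p^p .
\end{equation}
This proves the tail bound.
\end{proof}

The same decomposition applies to faster rates. By Proposition \ref{beta}, the next result covers the case $\beta_{i,i+k}\le A'\exp(-a'k^\gamma)$.

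\begin{theo}\label{expo}
Grant Assumption \ref{lip} with $c_i\equiv1$. Suppose that $\E\exp(aL_i^\gamma)\le A$ for all $i$, where $a>0$ and $0<\gamma\le1$. Then for $1\le\lambda\le n$,
$$\P(|F-\E F|\ge\lambda)\le C\exp\Big(-\frac{\lambda^2}{Cn}\Big)+C\exp\Big(-\frac{\lambda^\gamma}{C\Lambda}\Big).$$
Here $\Lambda=\log(en/\lambda)$ if $\gamma<1$, $\Lambda=\log(en)$ if $\gamma=1$, and $C$ depends only on $a,A,\gamma$.
\end{theo}

\begin{proof}
Constants may depend on $a,A,\gamma$. Take the shift $\sigma=0$. At most $n_\ell=2^{1-\ell}n$ nodes of length $2^\ell$ have $m(K)\in\{1,\dots,n\}$, and the others have zero cost. Let $H\ge1$ be a large constant, and let $h$ be the power of two in $[Hn/\lambda,2Hn/\lambda)$. As before we may suppose that $h\le\lambda$, and we use (\ref{stop}). Step 1 above gives $\P(|M|\ge\lambda/4)\le2\exp(-\lambda^2/(Cn))$.

We have $\sum_{2^\ell>h}n_\ell\le2\lambda/H$. So $\sum_{|K|>h}\E T_K\le\lambda/4$ if $H$ is large. Moreover, the probability that $T_K>\lambda$ for some $K$ with $|K|>h$ is at most $2A\lambda e^{-a\lambda^\gamma}$.

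It remains to bound $\sum_{|K|>h}Z_K$, where $Z_K=T_K\wedge\lambda$. Put $\theta_\ell=\frac a2(2^\ell\wedge\lambda)^{\gamma-1}$. If $|K|=2^\ell$, then $\theta_\ell Z_K\le\frac a2Z_K^\gamma$, whence
$$\E e^{\theta_\ell Z_K}\le1+\theta_\ell\,\E\big(Z_Ke^{aZ_K^\gamma/2}\big)\le e^{C_1\theta_\ell},$$
with $C_1$ independent of $H$. Define $\theta$ by $1/\theta=\sum_{h<2^\ell\le2N}1/\theta_\ell$, and note that $1/\theta\le C\lambda^{1-\gamma}\Lambda$. We use H\"older's inequality between the levels, with exponents $\theta_\ell/\theta$, and independence within each level. For $H$ large this gives
$$\E\exp\Big(\theta\sum_{|K|>h}Z_K\Big)\le\exp\Big(C_1\theta\sum_{2^\ell>h}n_\ell\Big)\le e^{\theta\lambda/8}.$$
Thus $\P(\sum_{|K|>h}Z_K\ge\lambda/4)\le e^{-\theta\lambda/8}$, and the theorem follows.
\end{proof}

\subsection{Functionals of Harris processes}

Let $(X_t)_{t\ge0}$ be a strong Markov process with c\`adl\`ag paths in a locally compact Polish space, with semigroup $(P_t)$. We use the drift condition of Douc, Fort and Guillin (2009).

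\begin{ass}\label{drift}
Some skeleton chain is irreducible. There are a closed petite set $B$, a continuous function $V\ge1$ which is bounded on $B$, and constants $\kappa>0$, $b<\infty$, $0<\alpha<1$ such that, for all $x$ and $t$,
$$E_xV(X_t)+\kappa\,E_x\int_0^tV^\alpha(X_s)\,ds\le V(x)+b\,E_x\int_0^t1_B(X_s)\,ds .$$
\end{ass}

Put $p=1/(1-\alpha)$. The process is then positive Harris recurrent, with invariant probability $\mu$. Let $\tau_B$ be the entrance time in $B$, and put $\delta_t(x)=\|P_t(x,\cdot)-\mu\|$. Theorems 4.1 and 3.2 of Douc, Fort and Guillin (2009) give
\begin{equation}\label{DFG}
E_x\tau_B^p\le CV(x),\qquad\sup_{y\in B}\delta_t(y)\le C(1+t)^{1-p}.
\end{equation}
In this subsection constants depend on the process, but not on $x$, $t$, $\lambda$ or $F$.

\begin{theo}\label{harris}
Grant Assumption \ref{drift}. Let $t\ge1$, and let $F$ be a measurable functional of c\`adl\`ag paths on $[0,t]$ such that
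\begin{equation}\label{pathlip}
|F(\omega)-F(\omega')|\le\int_0^t1_{\{\omega_s\ne\omega'_s\}}\,ds .
\end{equation}
If $p>2$, then for every $x$ and every $\lambda>0$,
$$P_x\big(|F-E_\mu F|\ge\lambda\big)\le2\exp\Big(-\frac{\lambda^2}{C(t+V(x))}\Big)+\frac{C(t+V(x))}{\lambda^p}.$$
If $p<2$, the bound holds without the exponential term. If $p=2$, it holds with the denominator in the exponential multiplied by $\log(2+t)$.
\end{theo}

\begin{rem}
For $p>2$, the choice $F=\frac12\int_0^tf(X_s)ds$ and $\lambda=\varepsilon t/2$ gives back (\ref{LL}), with a better dependence on $\varepsilon$. We assume an irreducible skeleton where L\"ocherbach and Loukianova (2013) assume transition densities. Some aperiodicity is necessary. For the uniform rotation of the circle, $F=\frac12\int_0^t\cos(\omega_s-s)\,ds$ satisfies (\ref{pathlip}) and equals $\frac t2\cos X_0$.
\end{rem}

\begin{proof}
1. The function $u\mapsto\delta_u(x)$ is nonincreasing. The strong Markov property at $\tau_B$ and (\ref{DFG}) give
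\begin{equation}\label{delta}
\delta_u(x)\le P_x(\tau_B>u/2)+\sup_{y\in B}\delta_{u/2}(y)\le C\min\{1,V(x)u^{-p}\}+C(1+u)^{1-p}.
\end{equation}
Since $\min(1,z)\le z^\alpha$ and $p\alpha=p-1$, it follows that $\delta_u(x)\le CV^\alpha(x)(1+u)^{1-p}$.

\smallskip
2. Put $n=\lceil t\rceil$ and $h=t/n\in[\frac12,1]$. Consider the sequence of the $n$ segments of the path over the intervals $[(i-1)h,ih]$. They take values in a Polish space, and by concatenation $F$ is a function of them with bounded differences $c_i\equiv1$.

By the Markov property, the coefficient of absolute regularity between the path before $s$ and the path after $s+u$ is at most $2E_x\delta_u(X_s)$. For $k\ge2$ we may use this with any $s\in[ih,(i+1)h]$ to bound $\beta_{i,i+k}$. Averaging over $s$, we obtain
$$\beta_{i,i+k}\le Ca_i(k+1)^{1-p},\qquad a_i=\frac1h\int_{ih}^{(i+1)h}E_xV^\alpha(X_s)\,ds .$$
This also holds for $k\le1$, because $a_i\ge1$. The drift condition gives $\sum_ia_i\le C(t+V(x))$.

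By Proposition \ref{beta}, $\P(L_i>u)\le Ca_iu^{1-p}$ and
$$v(\infty)\le C(t+V(x))\sum_{k<n}(k+1)^{1-p}.$$
Corollary \ref{poly}b) now proves the theorem with $E_xF$ in place of $E_\mu F$.

\smallskip
3. Couple the sequences of segments under $P_x$ and $P_\mu$ by Theorem \ref{gold}. The $i$-th segments differ with probability at most $\delta_{(i-1)h}(x)$. By (\ref{delta}),
$$|E_xF-E_\mu F|\le C\,V(x)^{1/p}+C\int_0^t(1+u)^{1-p}\,du\le C(t+V(x))^{1/p},$$
where we used $2-p\le1/p$. If $\lambda$ exceeds twice the right hand side, apply step 2 with $\lambda/2$. Otherwise the asserted bound exceeds $1$ for large $C$.
\end{proof}

\section{Examples}\label{s:ex}

\subsection{Multi-dimensional diffusions}

Consider $dX_t=b(X_t)dt+dW_t$ in $\mathbb R^d$, with $b$ locally Lipschitz. Suppose that $\langle b(x),x\rangle\le-\kappa_0$ for large $|x|$, where $\kappa_0>d/2$. Compact sets are petite and the skeletons are irreducible. Let $V\ge1$ be smooth and equal to $|x|^{2p}$ for large $|x|$. The generator $\mathcal A$ satisfies
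$$\mathcal AV(x)\le-2p\,(\kappa_0+1-d/2-p)\,V(x)^{1-1/p}\qquad\text{for large }|x|.$$
So Theorem \ref{harris} applies for every $1<p<\kappa_0+1-d/2$.

Condition (\ref{pathlip}) holds for $\int_0^tg(s,X_s)ds$ when $0\le g\le1$. It is preserved by adding constants and by taking countable suprema and infima, as long as these are finite. It therefore covers $\sup_{f\in\mathcal F}|\int_0^tf(X_s)ds-t\mu(f)|$ for every countable class $\mathcal F$ of functions with values in $[0,1]$. It also covers the value of a min--max problem with such running costs, which is in general neither convex nor concave in the occupation measure.

\subsection{Processes that need not be mixing}

Let $X_k=\Gamma(\eta_k,\eta_{k-1},\dots)$ with i.i.d.\ variables $\eta_k$, and let $\rho$ be a metric bounded by $1$. We obtain a cut at $i$ by keeping $(X_k)_{k\le i}$ and recomputing $(X_k)_{k>i}$ with an independent copy of $(\eta_l)_{l\le i}$. Put $\tau(k)=\E\rho(X_{i+k},X^{(i)}_{i+k})$, a coupling coefficient of the type studied by Dedecker and Prieur (2005). Theorem \ref{var} gives
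$$\Var F\le C\Big(1+\sum_{k\ge1}\tau(k)\Big)\|c\|_2^2 .$$

Suppose that $\tau(k)\le Kk^{1-p}$ with $p>2$ and $K\ge1$. For any $k\ge0$, the indices up to $i+k$ contribute at most $(k+1)c_i^*$ to $L_i$. Summing over dyadic blocks shows that the other indices contribute at most $C_pKc_i^*(k+1)^{2-p}$ in expectation. By Markov's inequality,
$$\P(L_i>2(k+1)c_i^*)\le C_pK(k+1)^{1-p}.$$
Hence $\P(L_i>u)\le C_pK(c_i^*/u)^{p-1}$ for all $u>0$. Corollary \ref{poly}b) and (\ref{HL}) show that (\ref{introFN}) holds for every $F$ satisfying Assumption \ref{lip}.

\subsection{Optimality}

Let $n=2^J$, and let $\beta$ be nonincreasing with values in $[0,1]$. Choose $\theta_0,\dots,\theta_J\ge0$ with sum at most $1/2$. To each dyadic block of length $2^j$ in $\{1,\dots,n\}$ attach an independent mark. The mark equals $+1$ or $-1$ with probability $\theta_j/2$ each, and $0$ otherwise. Let $X_i$ be the mark of the largest block containing $i$ that has a nonzero mark, with $X_i=0$ if there is none. Put $S_n=\sum_iX_i$.

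Resampling the marks of the blocks that contain both $i$ and $i+k$ shows that $\beta_{i,i+k}\le2\sum_{2^j>k}\theta_j$ for $k\ge1$. Moreover, $\E X_iX_{i'}$ is the probability that the same block determines $X_i$ and $X_{i'}$. This is at least half the sum of the $\theta_j$ over the blocks containing $i$ and $i'$. Thus $\Var S_n\ge\frac n2\sum_j2^j\theta_j$.

Take $2\theta_j=\beta(2^j)-\beta(2^{j+1})$ for $j<J$, and $2\theta_J=\beta(2^J)$. Then $\beta_{i,i+k}\le\beta(k)$ for $k\ge1$, and
$$\Var S_n\ge\frac n8\sum_{k=1}^n\beta(k).$$
So the variance bound is attained, up to a constant, for every rate of mixing.

Alternatively, fix $\lambda=2^j\le n$, take $\theta_j=\beta(\lambda)/2$ and let the other $\theta$'s vanish. Again $\beta_{i,i+k}\le\beta(k)$. A nonempty sum of independent signs is nonzero with probability at least $1/2$, so
$$\P(|S_n|\ge\lambda)\ge\tfrac12\big(1-e^{-n\beta(\lambda)/(2\lambda)}\big).$$
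For $\beta(k)=(k+1)^{1-p}$ this is of order $\min(1,n\lambda^{-p})$. The polynomial term in (\ref{introFN}) is therefore optimal. Independent signs show that the Gaussian term and the diagonal part of (\ref{introvar}) are needed too.

\subsection{Strong mixing is not sufficient}

For sums, the coefficients $\beta_{ij}$ in (\ref{introvar}) can be replaced by the strong mixing coefficients. For general $F$ they cannot.

\begin{prop}
For every even $n$ and every $\eta>0$, there are finite valued variables $X_1,\dots,X_n$ and a function $F$ with bounded differences $c_i\equiv1$ such that $\Var F\ge n^2/20$, while
$$|\P(U\cap U')-\P(U)\P(U')|\le\eta$$
for all $m$, all $U\in\sigma(X_1,\dots,X_m)$ and all $U'\in\sigma(X_{m+1},\dots,X_n)$.
\end{prop}

\begin{proof}
Put $q=n/2$. Consider configurations $(A_1,\dots,A_q,B_1,\dots,B_q)$ of vectors in $\mathbb F_2^D$, and let $\P_0$ be the uniform law on them. For $e\in\{0,1\}$, let $\Omega_e$ be the set on which all $q^2$ inner products $\langle A_i,B_j\rangle$ equal $e$. Let $X$ be uniform on $\Omega_0\cup\Omega_1$.

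A point of $\Omega_0$ and a point of $\Omega_1$ differ in all the $A_i$ or in all the $B_j$. Their Hamming distance is thus at least $q$. Let $F$ be the minimum of $q$ and the Hamming distance to $\Omega_0$. Then $F$ has bounded differences $1$ and equals $qe$ on $\Omega_e$.

For $S\subset\{1,\dots,q\}^2$, put $\chi_S=\prod_{(i,j)\in S}(-1)^{\langle A_i,B_j\rangle}$. Then
\begin{equation}\label{four}
1_{\Omega_e}=2^{-q^2}\sum_S(-1)^{e|S|}\chi_S .
\end{equation}
By the orthogonality of characters, $|\E_0\,u(A_i)u'(B_j)(-1)^{\langle A_i,B_j\rangle}|\le2^{-D/2}$ whenever $|u|,|u'|\le1$. Conditioning on the other vectors shows that $|\E_0\chi_S|\le2^{-D/2}$ for $S\neq\emptyset$. Hence $\P_0(\Omega_e)\to2^{-q^2}$ as $D\to\infty$, and $\Var F\to q^2/4=n^2/16$.

By symmetry, it suffices to treat $m\ge q$. If $S$ contains a pair $(i,j)$ with $q+j>m$, the same conditioning gives $|\E_01_U1_{U'}\chi_S|\le2^{-D/2}$. For every other $S$, the function $\chi_S$ depends only on the first $m$ vectors, so the expectation factorises. By (\ref{four}),
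$$\P(U\cap U')=a(U)\,\P_0(U')+o(1)$$
as $D\to\infty$, uniformly in $U$ and $U'$, where $a(U)$ does not depend on $U'$. Taking for $U'$ and then for $U$ the whole space gives $a(U)=\P(U)+o(1)$ and $\P_0(U')=\P(U')+o(1)$. It remains to take $D$ large.
\end{proof}

\section{Appendix}

We state the classical results used above. The first is the maximal coupling theorem of Goldstein (1979); see also Thorisson (2000), Chapter 4.

\begin{theo}\label{gold}
Let $Q$ and $Q'$ be probability measures on a product $E_1\times\dots\times E_m$ of Polish spaces. Let $Q_k$ and $Q_k'$ be their marginals on $E_k\times\dots\times E_m$. There is a coupling $(Z,Z')$ of $Q$ and $Q'$ such that, for all $k$ simultaneously,
$$\P\big((Z_k,\dots,Z_m)\ne(Z'_k,\dots,Z'_m)\big)=\|Q_k-Q'_k\|.$$
\end{theo}

Let $d_1,\dots,d_m$ be martingale differences for a filtration $(\mathcal F_k)$. The square function inequality of Burkholder (1973), followed by the Cauchy--Schwarz inequality, gives
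\begin{equation}\label{burk}
\E\Big(\sum_kd_k\Big)^4\le Cm\sum_k\E d_k^4 .
\end{equation}
If $|d_k|\le h$ and $\sum_k\E(d_k^2\,|\,\mathcal F_{k-1})\le w$ almost surely, then by Freedman (1975),
\begin{equation}\label{free}
\P\Big(\Big|\sum_kd_k\Big|\ge x\Big)\le2\exp\Big(-\frac{x^2}{2(w+hx)}\Big),\qquad x>0 .
\end{equation}
If the $d_k$ are independent and centred and $q\ge2$, then by Rosenthal (1970),
\begin{equation}\label{ros}
\E\Big|\sum_kd_k\Big|^q\le C_q\Big[\Big(\sum_k\E d_k^2\Big)^{q/2}+\sum_k\E|d_k|^q\Big].
\end{equation}

\end{document}
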